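# A Kawamata–Viehweg–Nadel vanishing theorem on weakly pseudoconvex complex spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Watanabe proved Nadel vanishing on weakly pseudoconvex Kähler spaces when the curvature current is strictly positive everywhere. Without a Kähler metric he obtained global vanishing only in degree one. We show that on an irreducible Kähler space it suffices for the curvature to be semipositive, and positive definite on some set of positive measure. More generally, rank $k$ on such a set gives vanishing in all degrees $q>n-k$. In the strictly positive case we remove the Kähler hypothesis in every degree. We assume neither holomorphic convexity nor strict positivity near infinity.

## 1. Introduction

Complex spaces are reduced, second countable and of pure dimension $n\ge1$. We write $dd^c=i\partial\bar\partial$ and abbreviate plurisubharmonic to psh. A space is *weakly pseudoconvex* if it has a smooth psh exhaustion.

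A singular metric $h$ on a line bundle $L\to X$, locally $h=e^{-\varphi}$, is *semipositive* if its weights are locally bounded above on $X$, psh on $X_{\rm reg}$, and not identically $-\infty$ on any open set. It is *singular positive* if its weights are moreover strictly psh on $X$. Its curvature is $\Theta_h=dd^c\varphi$.

The sheaf $\omega_X^{GR}(h)$ consists of the holomorphic $n$-forms $s$ on the regular locus for which $i^{n^2}s\wedge\bar s\,e^{-\varphi}$ is locally integrable on $X$. On a manifold it equals $K_X\otimes\mathcal I(h)$.

A smooth Hermitian vector bundle $E$ is *$m$-semipositive* if its curvature is nonnegative on tensors of rank at most $m$. Nakano semipositive bundles are $m$-semipositive for all $m$. Put
$$\mathcal F=\omega_X^{GR}(h)\otimes\mathcal O_X(L\otimes E).$$

### Previous results

1. **Strict positivity everywhere.** Nadel vanishing holds on weakly pseudoconvex Kähler manifolds [D3, Theorem 5.11]. Watanabe [W1, Theorem 1.4] extended it to weakly pseudoconvex Kähler spaces: $H^q(X,\mathcal F)=0$ for $q>0$ if $h$ is singular positive and $E$ is Nakano semipositive. Without a Kähler metric he obtains $q=1$ on $X$, and all $q>0$ on relatively compact sublevel sets. The sequel [W2, Theorem 1.13] allows singular metrics on vector bundles. It retains strict positivity and, for $q\ge2$, the Kähler hypothesis.

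2. **Smooth metrics with a rank condition near infinity.** Let $X$ be a connected weakly pseudoconvex Kähler manifold. Suppose $h$ is smooth and semipositive, with curvature of rank at least $k$ everywhere outside a proper compact subset. Then $H^q(X,K_X\otimes L)=0$ for $q>n-k$, by Takegoshi and Takegoshi–Ohsawa [T, TO].

3. **Compact or holomorphically convex manifolds.** On compact Kähler manifolds, Cao [C] and Guan–Zhou [GZ] give vanishing for $q>n-\operatorname{nd}(L,h)$, where $\operatorname{nd}$ is Cao's numerical dimension. Related results hold for proper Kähler morphisms and holomorphically convex manifolds [M, MZ].

In the third setting, coherent cohomology is Hausdorff, so it suffices to solve $\bar\partial$ approximately. On weakly pseudoconvex Kähler manifolds it need not be Hausdorff, as toroidal groups show [K]. This is the main obstacle we have to overcome.

### The new result

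Let $T$ be a closed positive $(1,1)$-current on a manifold, and let $\langle T^k\rangle$ be its non-pluripolar power [BEGZ]. Concretely, $\langle T^k\rangle\ne0$ means that
$$v\,(dd^cv)^k\ne0,\qquad v=\max(\psi,0),$$
for some local psh potential $\psi$ of $T$. These currents put no mass on proper analytic subsets [BT].

For irreducible $X$, define
$$\nu(h)=\max\{k\le n:\langle\Theta_h^k\rangle\neq0\text{ on }X_{\rm reg}\}.$$
In general, take the minimum over the irreducible components. For irreducible $X$,
$$\operatorname{rank}(\Theta_h)_{ac}\ge k\ \text{ on a set of positive measure}\quad\Longrightarrow\quad \nu(h)\ge k, \tag{1}$$
where $ac$ denotes the absolutely continuous part; see §2.

We replace the Kähler hypothesis by a weaker condition of Fujiki type:

**(F)** Every relatively compact open set $V\subset X$ has a proper modification $Y\to V$ with $Y$ a Kähler manifold.

By Lemma 4, (F) holds if $X$ is Kähler, and also if $X$ carries a singular positive line bundle.

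**Theorem 1.** *Let $X$ satisfy (F) and have a continuous psh exhaustion $\Psi$. Let $h$ be a semipositive singular metric on $L$, and let*
$$n-\nu(h)<q\le n.$$
*Suppose that $E$ is $m$-semipositive on $X_{\rm reg}$, with $m\ge\min(n-q+1,\operatorname{rank}E)$. Then:*

1. $H^q(X,\mathcal F)=0$.
2. *For every sublevel set $X_t=\{\Psi<t\}$, the restriction $H^{q-1}(X,\mathcal F)\to H^{q-1}(X_t,\mathcal F)$ has dense image.*

Coherent cohomology always vanishes in degrees above $n$, so we omit the bound $q\le n$ in the corollaries.

**Corollary 2.** *Let $X$ be weakly pseudoconvex and let $E$ be Nakano semipositive on $X_{\rm reg}$. Then $H^q(X,\mathcal F)=0$ for all $q>0$ in each of the following cases:*

* *$h$ is singular positive, with no Kähler hypothesis on $X$;*
* *$X$ is Kähler, $h$ is semipositive, and $(\Theta_h)_{ac}$ is positive definite on a set of positive measure in each irreducible component.*

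**Corollary 3.** *Let $X$ be a connected weakly pseudoconvex Kähler manifold, $h$ semipositive, and $E$ Nakano semipositive. Then*
$$H^q(X,K_X\otimes L\otimes E\otimes\mathcal I(h))=0\qquad(q>n-k)$$
*in each of the following cases:*

* *$h$ is smooth near one point, and its curvature has rank at least $k$ at that point;*
* *some psh function $\psi$ on $X$ is smooth near one point, and $dd^c\psi$ has rank at least $k$ at that point.*

Both corollaries follow from Theorem 1, (1) and Lemma 4. In the last case, replace $h$ by $he^{-\max(\psi,c)}$ with $c\ll0$, which does not change $\mathcal I(h)$.

Theorem 1 contains [W1, Theorems 1.4, 6.3 and 6.4]. The main advance is the weakening of positivity. Even for smooth $h$, it replaces the Takegoshi–Ohsawa rank condition outside a compact set by a condition at one point. To my knowledge this is new already for $k=n$. We claim nothing new for compact Kähler manifolds, and we do not treat singular metrics on $E$.

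The range of degrees is sharp. If $A$ is a compact torus of dimension $n-k$, the trivial bundle on $X=A\times\mathbb C^k$ with weight $|z|^2$ has $\nu(h)=k$, but $H^{n-k}(X,K_X)\ne0$. The example $\mathbb C^2\setminus\{0\}$ shows that pseudoconvexity cannot be replaced by the existence of a complete Kähler metric.

### Method

In §3, a Monge–Ampère Dirichlet problem spreads the given positivity over most of any compact set, with polynomial bounds. In §4 this yields approximate solutions of $\bar\partial$ whose size is polynomial in the inverse error. In §5, an iteration with growing weights turns them into exact solutions.

The use of Monge–Ampère equations to redistribute curvature comes from the compact case, notably [DPe, C]. Estimates with an error term go back to [D1], and the final exhaustion argument follows [AG]. The new steps are Propositions 8 and 11.

## 2. Tools

We use the following known results.

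**(A) Regularization** ([D2], [DP, Theorem 3.2]). On a Hermitian manifold $(Y,\omega)$, let $\varphi$ be quasi-psh with $\theta+dd^c\varphi\ge\gamma$, where $\theta$ is smooth and closed and $\gamma$ is continuous. On any relatively compact open set there are quasi-psh functions $\varphi_j\downarrow\varphi$ with analytic singularities, smooth outside the analytic sets $Z_j=\{\varphi_j=-\infty\}$, such that
$$\theta+dd^c\varphi_j\ge\gamma-\epsilon_j\omega,\qquad\epsilon_j\downarrow0.$$
This is usually stated for compact $Y$. The construction glues finitely many local approximations and applies equally on relatively compact sets. If $\varphi$ is locally bounded, the $\varphi_j$ have no poles and are smooth. If $\varphi$ is continuous, the convergence is locally uniform by Dini's theorem.

**(B) Monotone continuity** [BT]. If $v_j\downarrow v$ are locally bounded psh functions, then $v_j(dd^cv_j)^k\to v(dd^cv)^k$ weakly.

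This proves (1). Indeed, the mollifications $\psi_j$ of a potential $\psi$ of $T$ satisfy $dd^c\psi_j\to T_{ac}$ almost everywhere. Apply (B) and Fatou's lemma to $v_j=\max(\psi_j,0)$. They show that the trace of $v(dd^cv)^k$ dominates that of $vT_{ac}^k$. The latter is nonzero after adding a large constant to $\psi$.

**(C) Monge–Ampère equations.** Let $(\overline D,\omega)$ be a compact connected Kähler manifold with smooth, possibly empty, boundary, and let $\beta$ be a Kähler form. Let $F(x,u)>0$ be smooth, with $F_u>0$, $F(x,-\infty)=0$ and $F(x,+\infty)=\infty$. Consider
$$(\beta+dd^cu)^n=F(x,u)\,\omega^n,\qquad\beta+dd^cu>0,\qquad u|_{\partial D}=0.$$
Suppose a smooth function satisfies these conditions with $\ge$ in the first equation. Then there is a solution in $C^\infty(\overline D)$.

For nonempty boundary this is [GL, Theorem 1.1]. For empty boundary see [Y] or [GL, Theorem 1.4]. For $n=1$ the equation is semilinear, and the classical method of sub- and supersolutions applies.

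**(D) Strong openness** [GZ]. For quasi-psh $\varphi$, one has $\mathcal I(\varphi)=\bigcup_{p>1}\mathcal I(p\varphi)$. By coherence, a single $p>1$ works on any given compact set.

The next lemma follows the argument of [DP, Theorem 3.4]; compare [W1, §6].

**Lemma 4.** *If $X$ is Kähler or carries a singular positive line bundle, then (F) holds.*

*Proof.* We work over a relatively compact neighbourhood of $\overline V$, which we may shrink finitely many times. Recall a standard fact. If $\pi$ is a finite composition of blow-ups with smooth source and $\gamma$ is a Hermitian form on the target, then, after shrinking, there is a smooth closed form $\vartheta$ with $\pi^*\gamma+\vartheta>0$. One takes a small multiple of a curvature form of a relatively ample line bundle.

Pull the Kähler form or curvature current back to a resolution, and add such a form $\vartheta$. We obtain a closed current dominating a Hermitian form. By (A), we may assume that it has analytic singularities.

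Principalize its singularity ideal by blow-ups, remove the divisorial part of the pulled-back current, and again add a form $\vartheta$. The result dominates a Hermitian form and has locally bounded potentials. Applying (A) once more gives a Kähler form. ∎

For a real $(1,1)$-form $\alpha$, let $\lambda_1(\alpha)\le\dots\le\lambda_n(\alpha)$ be its eigenvalues with respect to $\omega$.

**Lemma 5.** *Let $(W,\omega)$ be a Kähler manifold admitting a complete Kähler metric. Let $E$ be $m$-semipositive with $m\ge\min(n-q+1,\operatorname{rank}E)$. Let $h'$ be a smooth metric on $L$ with $\Theta_{h'}+\kappa\omega\ge\alpha\ge0$, where $\kappa>0$ is constant and $\alpha$ is continuous. Then every $\bar\partial$-closed $L^2$ form $g$ of type $(n,q)$ with values in $L\otimes E$ can be written $g=\bar\partial u+r$, with*
$$\|u\|^2+\frac{\|r\|^2}{2q\kappa}\le J:=\int_W\frac{|g|^2}{\lambda_q(\alpha)+\kappa}\,dV_\omega.$$

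*Proof.* Let $\hat\omega$ be complete Kähler. Put $\omega_s=\omega+s\hat\omega$ for $s>0$, and $A_s=[\alpha+\kappa\omega,\Lambda_{\omega_s}]$. The curvature operator of $E$ is nonnegative on $(n,q)$-forms [D4, VII.7.2]. Also $\Theta_{h'}+2\kappa\omega_s\ge\alpha+\kappa\omega$. The Bochner–Kodaira–Nakano inequality for the complete metric $\omega_s$ therefore gives
$$\int\langle A_sv,v\rangle_s\,dV_s\le\|\bar\partial v\|_s^2+\|\bar\partial^*v\|_s^2+2q\kappa\|v\|_s^2$$
on $\operatorname{Dom}\bar\partial\cap\operatorname{Dom}\bar\partial^*$.

Both $|g|_s^2dV_s$ and $\langle A_s^{-1}g,g\rangle_sdV_s$ are nonincreasing in $s$ [D4, VIII.6.3], and $A_0\ge\lambda_q(\alpha)+\kappa$. Projecting a test form $v$ onto $\ker\bar\partial$ and applying Cauchy–Schwarz, we get
$$|(g,v)_s|^2\le J\big(\|\bar\partial^*v\|_s^2+2q\kappa\|v\|_s^2\big).$$
The Hahn–Banach theorem gives $g=\bar\partial u_s+r_s$ with $\|u_s\|_s^2+(2q\kappa)^{-1}\|r_s\|_s^2\le J$. Take weak limits in $L^2_{\rm loc}$ as $s\to0$. ∎

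## 3. Spreading positivity

**Setting for §§3–5.** We assume the following.

* $(Y,\omega)$ is a Kähler manifold and $\Psi$ is a continuous psh function on $Y$.
* $\Omega\Subset Y$ is a connected component of $\{\Psi<b\}$.
* $h$ is semipositive, and $T=\Theta_h$ satisfies $\langle T^\nu\rangle\ne0$ on $\Omega$.
* $n-\nu<q\le n$, and $E$ is as in Lemma 5.

Put $\Omega_t=\Omega\cap\{\Psi<t\}$. Since $\Psi=b$ on $\partial\Omega$, the set $\Omega\cap\{\Psi\le t\}$ is compact for $t<b$. For a measurable set $B$, write $|B|=\int_B\omega^n$.

Write $h=h_0e^{-\varphi}$, where $h_0$ is smooth with curvature $\theta$. Fix $A$ with $-A\omega\le\theta\le A\omega$ on $\overline\Omega$. Apply (A) near $\overline\Omega$, and set
$$T_j=\theta+dd^c\varphi_j\ge-\epsilon_j\omega,\qquad W_j=\Omega\setminus Z_j.$$
We may assume $\epsilon_j\le1$ and, after rescaling $h_0$, that $\varphi\le\varphi_j\le-1$ on $\Omega$.

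**Lemma 6.** *There is a smooth exhaustion $\Phi\ge1$ of $\Omega$ with $dd^c\Phi\ge-\omega$. Each $W_j$ admits a complete Kähler metric.*

*Proof.* By (A), there are smooth functions $\Psi_k$ near $\overline\Omega$ with
$$\Psi\le\Psi_k\le\Psi+1/k,\qquad dd^c\Psi_k\ge-2^{-k}k^{-1}\omega.$$
Choose a smooth convex function $\chi$ vanishing on $(-\infty,-1]$, with $0\le\chi'\le1$ and $\chi(0)>0$. Put
$$\Phi=1+\sum_{k\ge1}\chi\big(k(\Psi_k-b)\big).$$
The sum is locally finite in $\Omega$, and $dd^c\Phi\ge-\omega$. Each term is nonnegative and continuous on $\overline\Omega$, and is at least $\chi(0)$ on $\partial\Omega$. Hence $\Phi$ is an exhaustion.

On $W_j$, the closed form
$$(A+3)\omega+dd^c\big(\Phi-\log\Phi-\log(-\varphi_j)\big)$$
dominates
$$\omega+i\partial\log\Phi\wedge\bar\partial\log\Phi+i\partial\log(-\varphi_j)\wedge\bar\partial\log(-\varphi_j).$$
It is complete, because the exhaustion $\log\Phi+\log(-\varphi_j)$ has bounded gradient for it. ∎

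**Lemma 7.** *There are a compact set $K_0\subset\Omega$ and constants $c_0,C_0>0$ such that the compact sets $\Sigma_j=K_0\cap\{\varphi_j\ge-C_0\}\subset W_j$ satisfy*
$$\int_{\Sigma_j}(T_j+\epsilon\omega)^n\ge c_0\,\epsilon^{n-\nu}$$
*for all large $j$ and all $\epsilon\ge2\epsilon_j$.*

*Proof.* Choose a coordinate ball in $\Omega$, a potential $\psi$ of $T$ on it, and a test function $\xi\ge0$ such that
$$\int\xi\,v(dd^cv)^\nu\wedge\omega^{n-\nu}>0,\qquad v=\max(\psi,0).$$
On this ball write $\psi=\varphi+g_0$ and $\omega=dd^cg_1$, with $g_0,g_1$ smooth and $g_1\ge0$. The psh functions $\psi_j=\varphi_j+g_0+\epsilon_jg_1$ decrease to $\psi$. By (B), the integrals
$$\int_{\{\psi_j>0\}}\xi\,\psi_j\,(T_j+\epsilon_j\omega)^\nu\wedge\omega^{n-\nu}$$
converge to a positive number.

On $K_0=\operatorname{supp}\xi$, the functions $\xi\psi_j$ are uniformly bounded above, and $\psi_j>0$ implies $\varphi_j\ge-C_0$ for a fixed $C_0$. It remains to use the pointwise inequality
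$$(T_j+\epsilon\omega)^n\ge(\epsilon/2)^{n-\nu}(T_j+\epsilon_j\omega)^\nu\wedge\omega^{n-\nu}.\qquad∎$$

The next proposition produces curvature whose $q$-th eigenvalue exceeds its negative part by a factor of order $1/\delta$, outside a set of volume $O(\delta)$.

**Proposition 8.** *For each compact $K\subset\Omega$ there is a constant $C$ with the following property. Let $0<\delta\le1/2$, let $j$ be sufficiently large in terms of $\delta$, and let $Q\subset W_j$ be compact. Then there are $w\in C^\infty(W_j)$ and a measurable set $B$ with $K\cap Z_j\subset B\subset K$ such that:*

1. *$w\ge-1$ on $W_j$, and $w\le n$ on $Q$;*
2. *$\alpha:=T_j+dd^cw+2\delta^{n+1}\omega\ge0$ on $W_j$;*
3. *$|B|\le C\delta$, and $\lambda_q(\alpha)\ge\delta^n/C$ on $K\setminus B$.*

*Proof.* Constants denoted $c,C$ are positive and independent of $\delta,j,Q$. Put
$$\epsilon=\delta^n,\qquad M=1/\delta,\qquad\beta=T_j+\epsilon\omega.$$
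Take $j$ so large that Lemma 7 applies and $\epsilon_j\le\delta\epsilon$. Then $\beta\ge\epsilon\omega/2$ is a Kähler form on $W_j$. Write $\beta_u=\beta+dd^cu$.

Enlarge $Q$ so that $\Sigma_j\subset Q$ and $|K\setminus Q|\le\delta$. Fix a connected open set $\Omega'\Subset\Omega$ containing $K\cup K_0$, independently of $\delta,j,Q$.

*Step 1: a Dirichlet problem.* For $0<s<1$, the function $\rho=s(\Phi-\varphi_j)$ is a smooth exhaustion of $W_j$, and
$$dd^c\rho\ge-s\big((A+1)\omega+\beta\big).$$
Choose $s$ so small that $dd^c\rho\ge-\beta/2$.

Choose $\zeta\in C_c^\infty(W_j,[0,1])$ equal to $1$ on $Q$. Choose a regular value $R\ge\sup_{\Omega'}\Phi$ of $\rho$ so large that
$$\underline u:=\rho-R<-M-3\quad\text{on }\operatorname{supp}\zeta.$$
Put $D=\{\rho<R\}\Subset W_j$. Let $\chi:\mathbb R\to[0,1]$ be smooth and nondecreasing, with $\chi=0$ on $(-\infty,-M]$ and $\chi=1$ on $[-M/2,\infty)$. Consider
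$$\beta_u^n=2^{-n}e^u\beta^n+a\,\zeta\,\chi(u)\,\omega^n,\qquad u|_{\partial D}=0,\qquad a=\frac{c_0\epsilon^{n-\nu}}{4|\Omega|}. \tag{2}$$
On $\overline D$ we have $\beta_{\underline u}\ge\beta/2$, $\underline u\le0$ and $\zeta\chi(\underline u)=0$. Thus $\underline u$ is a subsolution. Applying (C) to each component gives a smooth solution with $\beta_u>0$.

At an interior maximum, $\beta_u^n\le\beta^n$, so $e^u\le2^n$. At an interior minimum, $\beta_u^n\ge\beta^n$, which contradicts (2) if $u<-M$ there. Hence
$$-M\le u\le n. \tag{3}$$

*Step 2: a lower bound at one point.* Choose a regular value $y\in(-1,0)$ of $u$, and put $G=\{u<y\}\Subset D$. By Stokes' theorem,
$$\int_G(\beta_u^n-\beta^n)=\int_{\partial G}d^cu\wedge\sum_{k=0}^{n-1}\beta_u^k\wedge\beta^{n-1-k}\ge0.$$
Together with (2), this gives $\int_G\beta^n\le\frac12\int_G\beta^n+a|\Omega|$. Therefore
$$\int_G\beta^n\le\tfrac12c_0\epsilon^{n-\nu}.$$
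By Lemma 7, $\Sigma_j\not\subset G$. So there is $x_0\in\Sigma_j$ with
$$(\varphi_j+u)(x_0)\ge-C_0-1. \tag{4}$$

*Step 3: extension and integral bounds.* Use a regularized maximum that lies between $\max$ and $\max+1$, and equals $\max$ when its arguments differ by at least $1$. Define $\tilde u$ to be the regularized maximum of $u$ and $\underline u+2$ on $D$, and to be $\underline u+2$ on $W_j\setminus D$.

The two definitions agree near $\partial D$, so $\tilde u$ is smooth. It satisfies $\beta_{\tilde u}\ge0$ and $\tilde u\ge-M$. By (3) and the choice of $R$, it equals $u$ near $Q$.

Put $\psi=\varphi_j+\tilde u$. On $D$ we have $\psi\le n+2$. On $(\Omega'\cap W_j)\setminus D$ we have
$$\psi=(1-s)\varphi_j+s\Phi-R+2\le2.$$
Thus $\psi$ extends across $Z_j$ to a quasi-psh function on $\Omega'$, and by (4),
$$dd^c\psi\ge-(A+1)\omega,\qquad\psi\le n+2,\qquad\sup_{K_0}\psi\ge-C_0-1.$$
Since $\Omega'$ is connected, the compactness theorem for psh functions shows that all such functions form a bounded subset of $L^1_{\rm loc}(\Omega')$. Integrating by parts against a fixed cutoff also bounds the mass on $K$ of the positive current $\theta+\epsilon\omega+dd^c\psi$. Hence
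$$\int_K|\psi|\,\omega^n+\int_{K\cap Q}\beta_u\wedge\omega^{n-1}\le C. \tag{5}$$

*Step 4: eigenvalues.* Define
$$B=(K\setminus Q)\cup\{x\in K\cap Q:\ \psi(x)<-M/2\ \text{ or }\ \lambda_n(\beta_u)(x)>M\}.$$
By (5) and Chebyshev's inequality, $|B|\le C\delta$.

On $K\setminus B$ we have $u\ge\psi\ge-M/2$, so (2) gives $\beta_u^n\ge a\omega^n$. Since $n-\nu\le q-1$,
$$\lambda_q(\beta_u)^q\,M^{n-q}\ge a\ge c\,\epsilon^{q-1}.$$
Thus $\lambda_q(\beta_u)^q\ge c\,\delta^{n(q-1)+n-q}=c\,\delta^{q(n-1)}$. After changing $c$, we get $\lambda_q(\beta_u)\ge c\,\delta^{n-1}$ on $K\setminus B$.

Finally put $w=\delta\tilde u$. It satisfies assertion 1, and
$$T_j+dd^cw=(1-\delta)T_j+\delta\beta_{\tilde u}-\delta\epsilon\omega\ge\delta\beta_{\tilde u}-2\delta^{n+1}\omega.$$
So $\alpha\ge\delta\beta_{\tilde u}$, which proves assertions 2 and 3. ∎

## 4. Approximate solutions

From now on, forms take values in $L\otimes E$, and "closed" means $\bar\partial$-closed. Pointwise norms use $\omega$, the metric of $E$, and the singular metric $h$.

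By (D), fix $p>1$ with $\mathcal I(p\varphi)=\mathcal I(\varphi)$ on $\overline\Omega$. Put $p'=p/(p-1)$. For a compact set $K\subset\Omega$ and a continuous function $\eta$ on $Y$, write
$$\|g\|_\eta^2=\int_\Omega|g|^2e^{-\eta}dV,\qquad [g]_\eta^2=\Big(\int_K\big(|g|^2e^{-\eta}\big)^p\,dV\Big)^{1/p}.$$

**Lemma 9.** *Given $K$, there is a constant $C$ with the following property. Let $0<\delta\le1/2$, let $\eta$ be continuous and psh on $Y$, and let $g$ be a closed $(n,q)$-form on $\Omega$ such that*
$$I:=\int_{\Omega\setminus K}|g|^2e^{-\eta}dV+\delta^{1/p'}[g]_\eta^2<\infty.$$
*Then $g=\bar\partial u+r$ on $\Omega$, with*
$$\delta^{n+1}\|u\|_\eta^2+\|r\|_\eta^2\le CI.$$

*Proof.* By (A), choose a smooth $\eta'$ with $\eta\le\eta'\le\eta+1$ and $dd^c\eta'\ge-\delta^{n+1}\omega$ on $\Omega$. Take $j,Q,w,\alpha,B$ as in Proposition 8. By Lemma 6, we can apply Lemma 5 on $W_j$ with
$$h'=h_0e^{-\varphi_j-w-\eta'},\qquad\kappa=3\delta^{n+1}.$$
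We have $h'\le e\,he^{-\eta}$ on $W_j$, and $h'\ge e^{-n-1}h_0e^{-\varphi_j-\eta}$ on $Q$.

The ratio $\kappa/(\lambda_q(\alpha)+\kappa)$ is at most $1$ everywhere, and at most $C\delta$ on $K\setminus B$. Hölder's inequality therefore gives
$$\kappa J\le C\Big(\int_{(\Omega\setminus K)\cup B}|g|^2e^{-\eta}dV+\delta\int_K|g|^2e^{-\eta}dV\Big)\le CI.$$
We obtain $g=\bar\partial u+r$ on $W_j$, with
$$\int_Q\big(\delta^{n+1}|u|_{h_0}^2+|r|_{h_0}^2\big)e^{-\varphi_j-\eta}dV\le CI. \tag{6}$$

Let $Q$ exhaust $W_j$ and take weak limits in $L^2_{\rm loc}(W_j)$. This gives $g=\bar\partial u_j+r_j$, with (6) valid over all of $W_j$. All three forms are square integrable for the smooth metric $h_0$. The equation therefore extends across the analytic set $Z_j$ [D1, Lemma 6.9].

For fixed $i$ and $j\ge i$, the same bound holds with $\varphi_i$ in place of $\varphi_j$. Take a diagonal weak limit as $j\to\infty$. Then let $i\to\infty$ and use monotone convergence. ∎

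To iterate Lemma 9, we must improve the integrability of the remainder. Put
$$\operatorname{osc}_d\eta=\sup\{|\eta(x)-\eta(y)|:x,y\in\overline\Omega,\ \operatorname{dist}(x,y)\le d\}.$$

**Lemma 10.** *Given $K$ and $d>0$, there is a constant $C_d$ with the following property. Every closed $L^2$ form $f$ of type $(n,q)$ on $\Omega$ can be written $f=\bar\partial v+g$ so that, for every continuous $\eta$,*
$$\|v\|_\eta^2+\|g\|_\eta^2+[g]_\eta^2\le C_d\,e^{\operatorname{osc}_d\eta}\,\|f\|_\eta^2.$$

*Proof.* We follow the Čech–Dolbeault correspondence with bounds. Cover $K$ by finitely many coordinate balls $U_i\Subset\Omega$ of diameter at most $d$. Take each relatively compact in a chart on which the bundles are trivial. Let $\check\delta$ denote the Čech differential.

Every intersection $U_I=U_{i_0}\cap\dots\cap U_{i_k}$ is a bounded pseudoconvex open set in a chart. On it, Hörmander's theorem [H, Theorem 4.4.2] solves $\bar\partial$ with $L^2$ bounds for the psh weight of $h$. We obtain successively $k$-cochains $c^k$ of $(n,q-k-1)$-forms, for $0\le k<q$, such that
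$$\bar\partial c^0_i=f|_{U_i},\qquad\bar\partial c^k=\check\delta c^{k-1}\quad(k\ge1).$$
The cochain $c^q:=\check\delta c^{q-1}$ is holomorphic. For $0\le k\le q$,
$$\int_{U_I}|c^k_I|^2dV\le C_d\sum_{i\in I}\int_{U_i}|f|^2dV. \tag{7}$$

Choose $\rho_i\in C_c^\infty(U_i)$ with $\sum\rho_i=1$ on a neighbourhood $U$ of $K$. For a $k$-cochain $c$, put
$$P(c)=\sum_{i_0,\dots,i_k}\rho_{i_0}\,\bar\partial\rho_{i_1}\wedge\dots\wedge\bar\partial\rho_{i_k}\wedge c_{i_0\dots i_k}.$$
Since $\sum\bar\partial\rho_i=0$ on $U$, we have there
$$\bar\partial P(c)=P(\check\delta c)+(-1)^kP(\bar\partial c).$$
Telescoping gives $f=\bar\partial v_0\pm P(c^q)$ on $U$, where $v_0=\sum_{k<q}\pm P(c^k)$ with suitable signs. Choose $\xi\in C_c^\infty(U)$ equal to $1$ near $K$, and set
$$v=\xi v_0,\qquad g=f-\bar\partial v=(1-\xi)f\pm\xi P(c^q)-\bar\partial\xi\wedge v_0.$$
In particular, $g=\pm P(c^q)$ on $K$.

Let $K'\subset U_I$ be compact, and let $F$ be a holomorphic function with $\int_{U_I}|F|^2e^{-\varphi}<\infty$. By the choice of $p$, the integral $\int_{K'}|F|^2e^{-p\varphi}$ is finite. The closed graph theorem and the mean value inequality give
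$$\int_{K'}|F|^2e^{-p\varphi}+\sup_{K'}|F|^2\le C\int_{U_I}|F|^2e^{-\varphi},$$
with $C$ independent of $F$. Consequently
$$\Big(\int_{K'}\big(|F|^2e^{-\varphi}\big)^p\Big)^{1/p}\le C\int_{U_I}|F|^2e^{-\varphi}. \tag{8}$$

Apply (8) to the components of $c^q_I$, with $K'=\bigcap_{i\in I}\operatorname{supp}\rho_i$. Together with (7), this proves the estimate for $\eta=0$, term by term. If $x\in U_I$ and $y\in U_i$ with $i\in I$, then $\operatorname{dist}(x,y)\le d$. So inserting the weight $e^{-\eta}$ in each local estimate costs at most a factor $e^{\operatorname{osc}_d\eta}$. ∎

## 5. Exact solutions

**Proposition 11.** *Let $t<b$ and $0<\tau\le1/4$, and let $\eta$ be continuous and psh on $Y$. There is a constant $C$ with the following property. For every $N\ge0$ and every closed $L^2$ form $f$ of type $(n,q)$ on $\Omega$, there is a solution of $\bar\partial u=f$ on $\Omega_t$ with*
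$$\int_{\Omega_t}|u|^2e^{-N\eta}dV\le Ce^{\tau N}\int_\Omega|f|^2e^{-N\eta}dV.$$

*Proof.* Choose $t<t'<b$, and put
$$K=\Omega\cap\{\Psi\le t'\},\qquad\psi=\frac{\max(\Psi-t,0)}{t'-t}.$$
The function $\psi$ is nonnegative, continuous and psh. It vanishes on $\Omega_t$ and is at least $1$ on $\Omega\setminus K$. Set
$$\ell=\frac{\tau}{2n+2},\qquad\sigma=\frac{\ell}{p'}.$$
Since $p$ does not depend on $d$, we can now fix $d>0$ with $\operatorname{osc}_d\eta+\operatorname{osc}_d\psi\le\sigma/4$.

For $S\ge N$, write $\|\cdot\|_S$ and $[\,\cdot\,]_S$ for the quantities of §4 with weight $N\eta+S\psi$. All constants below are independent of $N$, $S$ and $f$.

*One step.* Lemma 10 gives $f=\bar\partial v+g$, with
$$\|v\|_S^2+\|g\|_S^2+[g]_S^2\le Ce^{\sigma S/4}\|f\|_S^2.$$
Put $S'=(1+\sigma)S$. For $S$ large, apply Lemma 9 to $g$ with weight $N\eta+S'\psi$ and $\delta=e^{-\ell S}$.

Replacing $S$ by $S'$ increases none of the integrals, and it gains a factor $e^{-\sigma S}$ on $\Omega\setminus K$. Moreover $\delta^{1/p'}=e^{-\sigma S}$ and $\delta^{n+1}=e^{-\tau S/2}$. Hence $g=\bar\partial u'+r$, with
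$$e^{-\tau S/2}\|u'\|_{S'}^2+\|r\|_{S'}^2\le Ce^{-3\sigma S/4}\|f\|_S^2.$$
Since $\sigma<\tau$, the constants can be absorbed for large $S$. Thus there is $S_*\ge1$, independent of $N$ and $f$, such that for $S\ge\max(N,S_*)$ we have $f=\bar\partial(v+u')+r$ and
$$\|v+u'\|_{S'}^2\le e^{\tau S}\|f\|_S^2,\qquad\|r\|_{S'}^2\le e^{-(S'-S)/2}\|f\|_S^2. \tag{9}$$
The remainder $r$ is again a closed $L^2$ form on all of $\Omega$.

*Iteration.* Put $S_0=\max(N,S_*)$, $S_k=(1+\sigma)^kS_0$ and $f_0=f$. Repeated use of (9) gives $f_k=\bar\partial u_k+f_{k+1}$, with
$$\|f_k\|_{S_k}^2\le e^{-(S_k-S_0)/2}\|f\|_{S_0}^2.$$
Because $\tau\le1/4$, we also get
$$\|u_k\|_{S_{k+1}}^2\le e^{\tau S_0}e^{-(S_k-S_0)/4}\|f\|_{S_0}^2.$$

On $\Omega_t$, all these weights equal $N\eta$. Since $S_k-S_0\ge k\sigma$, the series $u=\sum u_k$ converges in $L^2(\Omega_t)$, and $f_k\to0$ there. Therefore $\bar\partial u=f$ on $\Omega_t$, and
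$$\int_{\Omega_t}|u|^2e^{-N\eta}dV\le Ce^{\tau S_0}\|f\|_{S_0}^2.$$
The assertion follows from $S_0\le N+S_*$ and $\psi\ge0$. ∎

**Corollary 12.** *Let $s<t<b$. Every closed $(n,q-1)$-form $g\in L^2_{\rm loc}(\Omega_s)$ is a limit, in $L^2_{\rm loc}(\Omega_s)$, of closed $L^2$ forms on $\Omega_t$.*

*Proof.* Fix $s'<s''<s$. Choose $\xi\in C_c^\infty(\Omega_s)$ equal to $1$ near $\Omega\cap\{\Psi\le s''\}$. Put
$$f=\bar\partial(\xi g),\qquad\eta=\frac{\max(\Psi-s',0)}{s''-s'}.$$
Since $\eta\ge1$ on the support of $f$, we have $\int_\Omega|f|^2e^{-N\eta}dV\le Ce^{-N}$. Proposition 11 with $\tau=1/4$ gives solutions of $\bar\partial u_N=f$ on $\Omega_t$ with
$$\int_{\Omega_{s'}}|u_N|^2dV\le Ce^{-3N/4}.$$
The forms $\xi g-u_N$ are closed on $\Omega_t$ and converge to $g$ in $L^2(\Omega_{s'})$. Since $s'<s$ was arbitrary, the corollary follows. ∎

## 6. Proof of Theorem 1

### Step 1: a fine resolution

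Let $\mu:Y\to V\Subset X$ be as in (F), and pull all data back to $Y$. The weights of $h$ are locally bounded above, so they extend to psh functions on $Y$. The bundle $\mu^*E$ is $m$-semipositive on a dense open set, hence everywhere by continuity.

For open $U\subset V$, let $\mathcal A^k(U)$ be the Fréchet space of $\mu^*(L\otimes E)$-valued $(n,k)$-forms $f$ on $\mu^{-1}(U)$ such that $f$ and $\bar\partial f$ are locally $L^2$ for $\mu^*h$. These spaces form fine sheaves on $V$. Change of variables, together with extension of $L^2$ holomorphic forms across analytic sets, gives
$$\ker(\mathcal A^0\to\mathcal A^1)=\mu_*\big(K_Y\otimes\mu^*(L\otimes E)\otimes\mathcal I(\mu^*h)\big)=\mathcal F|_V.$$
In particular, $\mathcal F$ is coherent by the coherence theorems of Nadel and Grauert.

The complex $\mathcal A^\bullet$ is exact in positive degrees; compare [W1, Theorem 1.2]. To prove this at $x\in V$, embed a small neighbourhood $U$ as a closed subspace of a ball centred at $x$, with coordinates $z$, and trivialize $E$ on $U$. On $\mu^{-1}(U)$, use the psh function $\Psi'=|z\circ\mu|^2$, the metric $(\mu^*h)e^{-\Psi'}$, and a flat metric on $\mu^*E$.

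These changes preserve the local $L^2$ conditions. The new curvature dominates $dd^c\Psi'$, which is positive definite on a dense open set. By (1), the setting of §3 holds with $\nu=n$ on every component of $\{\Psi'<b\}$, for small $b>0$. Proposition 11 with $N=0$ then solves $\bar\partial$ in every positive degree on $\{\Psi'<b/2\}$. This proves exactness.

Thus $\mathcal A^\bullet(U)$ computes $H^\bullet(U,\mathcal F)$ for all open $U\subset V$.

### Step 2: topologies

Fix a countable basis $\mathfrak U$ of relatively compact Stein open subsets of $X$. For open $U\subset X$, let $C^\bullet(U)$ be the Čech complex of $\mathcal F$ for the members of $\mathfrak U$ contained in $U$. This Fréchet complex computes $H^\bullet(U,\mathcal F)$ and defines its usual topology. By the closed graph theorem, the usual topology on sections of $\mathcal F$ is that of weighted $L^2_{\rm loc}$ convergence.

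For $U\subset V$, the complex $\mathcal A^\bullet(U)$ induces the same topology on cohomology. Indeed, both complexes map by continuous quasi-isomorphisms to the total Čech complex of $\mathcal A^\bullet$, compatibly with restrictions. A continuous quasi-isomorphism $P\to P'$ of Fréchet complexes induces homeomorphisms on cohomology, because the map
$$Z^k(P)\oplus P'^{\,k-1}\longrightarrow Z^k(P')$$
is surjective and therefore open. Here $Z^k$ denotes the space of cocycles.

### Step 3: sublevel sets

We claim that for all $s<t$:

* **(a)** the restriction $H^q(X,\mathcal F)\to H^q(X_t,\mathcal F)$ is zero;
* **(b)** the restriction $H^{q-1}(X_t,\mathcal F)\to H^{q-1}(X_s,\mathcal F)$ has dense image.

The preimage of $\{\Psi\le t\}$ in the normalization of $X$ is compact, so it meets finitely many connected components. In each of them, choose a connected relatively compact open set containing that part of the preimage. Choose it large enough that $\langle\Theta_h^\nu\rangle\ne0$ on it for some $\nu\ge\nu(h)$. Take $b>t$ larger than the supremum of $\Psi$ on these sets.

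Apply (F) to $V=X_{b+1}$. The connected components of $\mu^{-1}(X_b)$ correspond to those of the normalization of $X_b$. Non-pluripolar products do not charge proper analytic subsets. Hence each component $\Omega$ meeting $\mu^{-1}(X_t)$ satisfies the assumptions of §3.

The set $\mu^{-1}(X_t)$ is the finite disjoint union of the corresponding sets $\Omega_t$. By Steps 1 and 2, Proposition 11 gives (a), and Corollary 12 gives (b).

### Step 4: passage to $X$

Fix $t$ and put $V_j=X_{t+j}$ for $j\ge0$. Then $C^\bullet(X)=\varprojlim C^\bullet(V_j)$, and the restriction maps on cochains are surjective.

The image of $Z^{q-1}(V_{j+1})\to Z^{q-1}(V_j)$ therefore contains all coboundaries. It is thus the full preimage of its image in cohomology. The quotient map is open, so (b) shows that this image is dense in $Z^{q-1}(V_j)$.

Let $z\in C^q(X)$ be a cocycle, and put
$$P_j=\{c\in C^{q-1}(V_j):\check\delta c=z|_{V_j}\}.$$
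By (a), $P_j$ is nonempty. It is a translate of $Z^{q-1}(V_j)$, hence completely metrizable. The continuous restriction $P_{j+1}\to P_j$ has dense image.

The abstract Mittag-Leffler theorem states that such an inverse sequence has a nonempty limit, whose image in $P_0$ is dense. An element of the limit is a cochain $c\in C^{q-1}(X)$ with $\check\delta c=z$. This proves assertion 1. The density statement for $z=0$ proves assertion 2. ∎

## References

[AG] A. Andreotti, H. Grauert, *Théorèmes de finitude pour la cohomologie des espaces complexes*, Bull. Soc. Math. France 90 (1962).

[BT] E. Bedford, B. A. Taylor, *A new capacity for plurisubharmonic functions*, Acta Math. 149 (1982).

[BEGZ] S. Boucksom, P. Eyssidieux, V. Guedj, A. Zeriahi, *Monge–Ampère equations in big cohomology classes*, Acta Math. 205 (2010).

[C] J. Cao, *Numerical dimension and a Kawamata–Viehweg–Nadel-type vanishing theorem on compact Kähler manifolds*, Compos. Math. 150 (2014).

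[D1] J.-P. Demailly, *Estimations $L^2$ pour l'opérateur $\bar\partial$ d'un fibré vectoriel holomorphe semi-positif au-dessus d'une variété kählérienne complète*, Ann. Sci. École Norm. Sup. 15 (1982).

[D2] J.-P. Demailly, *Regularization of closed positive currents and intersection theory*, J. Algebraic Geom. 1 (1992).

[D3] J.-P. Demailly, *Analytic Methods in Algebraic Geometry*, International Press, 2012.

[D4] J.-P. Demailly, *Complex Analytic and Differential Geometry*, online book.

[DP] J.-P. Demailly, M. Păun, *Numerical characterization of the Kähler cone of a compact Kähler manifold*, Ann. of Math. 159 (2004).

[DPe] J.-P. Demailly, T. Peternell, *A Kawamata–Viehweg vanishing theorem on compact Kähler manifolds*, J. Differential Geom. 63 (2003).

[GL] B. Guan, Q. Li, *Complex Monge–Ampère equations and totally real submanifolds*, Adv. Math. 225 (2010). Theorem numbers refer to arXiv:0910.1851.

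[GZ] Q. Guan, X. Zhou, *A proof of Demailly's strong openness conjecture*, Ann. of Math. 182 (2015).

[H] L. Hörmander, *An Introduction to Complex Analysis in Several Variables*, 3rd ed., North-Holland, 1990.

[K] H. Kazama, *$\bar\partial$ cohomology of $(H,C)$-groups*, Publ. RIMS 20 (1984).

[M] S. Matsumura, *Injectivity theorems with multiplier ideal sheaves for higher direct images under Kähler morphisms*, arXiv:1607.05554.

[MZ] X. Meng, X. Zhou, *Pseudo-effective line bundles over holomorphically convex manifolds*, J. Algebraic Geom. 28 (2019).

[T] K. Takegoshi, *A generalization of vanishing theorems for weakly 1-complete manifolds*, Publ. RIMS 17 (1981), 311–330.

[TO] K. Takegoshi, T. Ohsawa, *A vanishing theorem for $H^p(X,\Omega^q(B))$ on weakly 1-complete manifolds*, Publ. RIMS 17 (1981), 723–733.

[W1] Y. Watanabe, *$L^2$-Dolbeault resolutions and Nadel vanishing on weakly pseudoconvex complex spaces with singular Hermitian metrics*, arXiv:2602.03332.

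[W2] Y. Watanabe, *Griffiths and Nakano positivity and Nakano-Nadel vanishing theorems for singular Hermitian metrics on complex spaces*, arXiv:2606.16275.

[Y] S.-T. Yau, *On the Ricci curvature of a compact Kähler manifold and the complex Monge–Ampère equation, I*, Comm. Pure Appl. Math. 31 (1978).
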